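# Sharp rates for coordinate descent on nonseparable problems: log N in the constant, 1/N in the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chorobura and Necoara analysed two coordinate methods for nonseparable composite problems with $N$ blocks. Their cyclic rates lose a factor $N$, and their convex rates assume bounded iterates. We replace the factor $N$ by at most $O(\log^2N)$ and show that this is sharp. To our knowledge, such a bound was known only when the smooth part is quadratic. We also prove convex rates without bounded iterates, for both random and cyclic order. For cyclic order we determine the exponent up to an absolute factor. With the standard step size, the worst-case error after $k$ cycles, relative to the squared initial distance, is $k^{-\Theta(1/N)}$ rather than $1/k$.

## 1. Setting and previous results

Split $\mathbb R^n$ into $N\ge2$ blocks with coordinate projections $\Pi_j$, and write $\nabla_jF=\Pi_j\nabla F$. Chorobura and Necoara [1] minimise $F=f+\psi$, where $f$ has a block Lipschitz gradient and $\psi$ is $C^2$. Both terms may be nonconvex and nonseparable, and a minimiser exists. A step on block $j$ replaces $x$ by $x+d$, with $d$ supported on that block:

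- **CPG:** $d$ minimises $\langle\nabla f(x),d\rangle+\frac{H_j}2\|d\|^2+\psi(x+d)$.
- **CGD:** $d=-\nabla_jF(x)/H$, with $H$ constant or adaptive.

Blocks are chosen cyclically, or independently and uniformly at random. Write $x_k$ for the iterate after $k$ steps, and $x^k=x_{kN}$ for the iterate after $k$ cycles.

Our general upper bounds use only that, for some $0<a\le B$, every step satisfies

$$F(x)-F(x+d)\ge a\|d\|^2,\qquad \|\nabla_jF(x)\|\le B\|d\|. \tag{A}$$

The first inequality is [1, Lemmas 3.1 and 4.2], with $a=\eta_{\min}/2$ in their notation. It needs no boundedness. For CGD, the second holds with $B=\sup H$. For CPG, optimality gives

$$\nabla_jF(x)=-H_jd+\nabla_j\psi(x)-\nabla_j\psi(x+d),$$

so we can take $B$ to be $\max H_j$ plus a block Lipschitz constant of $\nabla\psi$ along the steps.

Thus (A) holds under the bounded-iterates assumption of [1]. It also holds without that assumption for CGD with constant steps, and for CPG when $\nabla\psi$ is block Lipschitz.

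All cyclic rates in [1] follow from an inequality

$$F(x^k)-F(x^{k+1})\ge \|\nabla F(x^k)\|^2/K. \tag{1}$$

**Known bounds on $K$.**

- In [1, Lemmas 3.2 and 4.3], $K$ has order $(B^2+N\lambda^2)/a$. Here $\lambda$ bounds the Lipschitz constants of the maps $\nabla_jF$ as functions of the whole vector.
- For $L$-smooth convex functions and step $1/L$, Beck and Tetruashvili [2] obtain $K=O(NL)$. Sun and Hong [3] and Cai, Song, Wright and Diakonikolas [4] give finer instance-dependent bounds. For non-quadratic functions these are still linear in $N$ in the worst case.
- For quadratics, $N$ can be replaced by $\log^2N$; see Oswald [5], Sun and Hong [3], and Li et al. [6]. This rests on the logarithmic norm of triangular truncation of a fixed matrix [7]. Oswald showed that a logarithm is necessary, and Oswald and Zhou [8] replaced dimension by rank.
- Sun and Ye [9] showed that a factor $N$ relative to gradient descent does occur when the step is about $N/L$.

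**Known convex rates.** The $O(1/k)$ bounds of [1–3] involve $R=\sup_k\operatorname{dist}(x_k,\arg\min F)$ or the radius of a level set. For random coordinate gradient steps of fixed size, the initial distance suffices [10]. For cyclic order, Kamri, Glineur, Hendrickx and Necoara [11] computed numerical bounds in terms of the initial distance and proved a lower bound of order $1/k$. We know of no earlier determination of that rate.

## 2. Results

Let $\Lambda>0$ and $\lambda_j\le\Lambda$ be Lipschitz constants of $\nabla F$ and $\nabla_jF$ on the set of iterates. Put

$$\rho=\max\Big\{1,\ \Lambda^{-2}\sum_j\lambda_j^2\Big\}\in[1,N],\qquad \tau=\Lambda\min\Big\{\sqrt\rho,\ \frac{\ln\rho}{\pi}+3\Big\}.$$

**Theorem 1.** Every cyclic method satisfying (A), including CPG and CGD, satisfies (1) with

$$K=(B+\tau)^2/a.$$

Hence $\min_{l<k}\|\nabla F(x^l)\|^2\le K(F(x_0)-F^*)/k$. If $F$ is convex, then $F(x^k)-F^*\le KR^2/k$. The cyclic Kurdyka–Łojasiewicz rates of [1, Theorem 6.9] hold, under their hypotheses, with their constant $C$ equal to $1/K$.

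For the least Lipschitz constants we have $\rho\Lambda^2\le N\lambda^2$. So Theorem 1 is never worse than [1], up to an absolute factor, and it replaces $\rho$ by $O(\ln^2(2\rho))$.

**Theorem 2 (no boundedness assumption).** Let $F$ be convex with a minimiser $x^*$, and assume (A). Put $\delta_0=F(x_0)-F^*>0$ and $W=\|x_0-x^*\|^2+\delta_0/a$. Then

$$\text{random:}\qquad \mathbb EF(x_k)-F^*\le\delta_0\Big(1+\frac{\delta_0k}{NBW}\Big)^{-a/B},$$

$$\text{cyclic:}\qquad F(x^k)-F^*\le\delta_0\Big(1+\frac{\delta_0k}{(B+\tau)W}\Big)^{-a/(B+\tau)}.$$

Both the logarithm and the cyclic loss in the exponent are necessary, already for $\psi=0$.

Let $N\ge3$ and $L/N\le\ell\le L$. Let $\mathcal C(N,L,\ell)$ be the class of convex functions of $N$ blocks, of any finite dimensions, that have a minimiser and satisfy:

- $\nabla F$ is $L$-Lipschitz;
- each $\nabla_jF$ is $\ell$-Lipschitz along block $j$.

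For this class set $\rho=N\ell/L$. Consider cyclic steps $d=-\nabla_jF(x)/H$ with $H\ge\ell$. This is both CPG and CGD with $\psi=0$.

Let $K^*$ be the least constant for which (1) holds on the whole class. Define

$$\mathcal E(k)=\sup\frac{F(x^k)-F^*}{\|x^0-x^*\|^2},$$

where the supremum is over the class, minimisers $x^*$, and starting points. The symbol $\asymp$ hides absolute constants, and $C$ denotes an absolute constant.

**Theorem 3 (matching bounds).**

(a) We have
$$K^*\asymp H+\frac{L^2\ln^2(2\rho)}{H},\qquad \inf_{H\ge\ell}K^*=\frac L\pi\ln\rho+O(L).$$

(b) There are exponents $0<\theta\le p<1$ with
$$\theta\asymp p\asymp\frac{H}{H+L\ln(2\rho)},$$
and a constant $c=c(N,L,\ell,H)>0$, such that for all $k\ge1$,
$$c\,k^{-p}\le\mathcal E(k)\le(L+2H)\,k^{-\theta}.$$

Since $p<1$, **no constant step $1/H$ gives an $O(\|x^0-x^*\|^2/k)$ rate, even with three blocks.** In particular, $R$ in [1, Theorem 7.3] cannot be replaced by the initial distance.

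A convex function with block constants $\ell$ is automatically $N\ell$-smooth [10]. Taking $L=N\ell$ and $H=\ell$ gives the following.

**Corollary.** For convex functions with $N\ge3$ blocks and block constants $\ell$, cyclic descent with step $1/\ell$ satisfies

$$c_N\,\ell\,k^{-C/N}\le\mathcal E(k)\le(N+2)\,\ell\,k^{-1/(2N+2)}.$$

As $\varepsilon\to0$, it therefore needs $\varepsilon^{-\Theta(N)}$ cycles in the worst case. Random order needs $O(1/\varepsilon)$.

The table compares bounds for general smooth convex functions. The first two rows take $\ell=L$.

| Quantity | Previously | Here |
|---|---|---|
| $K$, step $1/L$ | $O(NL)$ [2] | $\Theta(L\ln^2N)$ |
| $K$, best constant step | $O(\sqrt N\,L)$, from [3] | $\frac L\pi\ln N+O(L)$ |
| $\mathcal E(k)$, step $1/\ell$, $L=N\ell$ | $\Omega(1/k)$ and numerical bounds [11] | $k^{-\Theta(1/N)}$ |

Below, $i=\sqrt{-1}$. Complex inner products are conjugate-linear in the first argument. Complex spaces are regarded as real spaces through $\operatorname{Re}\langle\cdot,\cdot\rangle$.

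## 3. Triangular truncation for nonlinear maps

**Lemma 4.** Let $z_j-z_{j-1}$ be supported on block $j$ for $j=1,\dots,N$, and put $d=z_N-z_0$. Suppose that on $\{z_0,\dots,z_N\}$ a map $G$ is $\Lambda$-Lipschitz and $\Pi_jG$ is $\lambda_j$-Lipschitz. Then

$$e=\sum_j\Pi_j\big(G(z_{j-1})-G(z_0)\big)\quad\text{satisfies}\quad\|e\|\le\tau\|d\|.$$

If $G-\frac\Lambda2\mathrm{Id}$ is $\frac\Lambda2$-Lipschitz, then $\tau$ may be replaced by $\tau_c=\Lambda\min\{\sqrt\rho,\frac{\ln\rho}{2\pi}+2\}$.

The coefficient $1/\pi$ equals the sharp one for matrices [7]. The proof uses the classical principle that an $H^{1/2}$-type energy is controlled by pairwise distances.

*Proof.* Since $\|z_{j-1}-z_0\|\le\|d\|$, the bound $\|e\|\le\Lambda\sqrt\rho\,\|d\|$ is immediate. We next prove

$$\|e\|\le\Lambda\Big(\frac{\ln N}\pi+\frac32\Big)\|d\|. \tag{2}$$

Normalise $\Lambda\|d\|=1$. Put $w_l=G(z_l)-G(z_{l-1})$, so that $e=\sum_{l<j}\Pi_jw_l$. The increments of $z$ are orthogonal. Hence every partition of $\{1,\dots,N\}$ into intervals $I$ satisfies

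$$\sum_I\Big\|\sum_{l\in I}w_l\Big\|^2\le1. \tag{3}$$

*Step 1: an energy bound.* Fix $q\in(0,1)$, and cut each gap between consecutive indices independently with probability $1-q$. Averaging (3) gives $\sum_{j,l}q^{|j-l|}\langle w_j,w_l\rangle\le1$.

Let $\hat w(t)=\sum_le^{ilt}w_l$, and let $\operatorname{avg}$ denote the mean over $t\in[-\pi,\pi]$. The Poisson kernel $\sum_{l\in\mathbb Z}q^{|l|}e^{ilt}$ has mean $1$. It is a positive multiple of $(\sigma+4\sin^2\frac t2)^{-1}$, where $\sigma=(1-q)^2/q$. Since $q$ was arbitrary,

$$\operatorname{avg}\frac{\|\hat w\|^2-1}{\sigma+4\sin^2(t/2)}\le0\qquad\text{for every }\sigma>0.$$

Replace $\sigma$ by $\sigma+v^2$ and integrate over $v>0$, using $\int_0^\infty(X+v^2)^{-1}dv=\pi/(2\sqrt X)$. With

$$S(t)=\frac q{|1-qe^{it}|}=\frac{\sqrt q}{\sqrt{\sigma+4\sin^2(t/2)}},$$

this gives $\operatorname{avg}(S\|\hat w\|^2)\le\operatorname{avg}S$.

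*Step 2: the damped sum.* Let $e'=\sum_{l<j}q^{j-l}\Pi_jw_l$. For a unit vector $y$, the vector $\hat y(t)=\sum_je^{ijt}\Pi_jy$ has norm $1$. Expanding the geometric series gives

$$\langle y,e'\rangle=\operatorname{avg}\Big(\frac{qe^{it}}{1-qe^{it}}\langle\hat y,\hat w\rangle\Big).$$

By Cauchy–Schwarz and Step 1, $\|e'\|\le\operatorname{avg}(S\|\hat w\|)\le\operatorname{avg}S$.

Now $S(t)\le\min\{1/(1-q),\,1/(2|\sin\frac t2|)\}$. Splitting the integral at $|t|=1-q$ yields

$$\|e'\|\le\frac1\pi\Big(1+\ln\cot\frac{1-q}4\Big)\le\frac1\pi\Big(1+\ln\frac4{1-q}\Big).$$

*Step 3: removing the damping.* We have $e-e'=\sum_j\Pi_jV_j$, where $V_j=\sum_{l<j}(1-q^{j-l})w_l$. Here $V_1=0$ and

$$V_{j+1}-V_j=(1-q)\sum_{l\le j}q^{j-l}w_l.$$

The last sum is a convex combination of the sums $w_l+\dots+w_j$, so its norm is at most $1$ by (3). Therefore

$$\|e-e'\|=\Big\|\sum_{j<N}\Big(\sum_{l>j}\Pi_l\Big)(V_{j+1}-V_j)\Big\|\le N(1-q).$$

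Choose $1-q=1/(\pi N)$. Since $(2+\ln4\pi)/\pi<3/2$, this proves (2).

*Step 4: grouping.* Greedily merge consecutive blocks into groups $I$ with $\sum_{j\in I}\lambda_j^2\le\Lambda^2$. Two adjacent groups have total greater than $\Lambda^2$, so there are at most $2\rho+1\le3\rho$ groups. Let $z_I$ be the point just before group $I$ is updated, and $\Pi_I=\sum_{j\in I}\Pi_j$. Then

$$e=\sum_I\Pi_I\big(G(z_I)-G(z_0)\big)+\sum_I\sum_{j\in I}\Pi_j\big(G(z_{j-1})-G(z_I)\big).$$

The second term has squared norm at most $\sum_I\Lambda^2\|\Pi_Id\|^2=\Lambda^2\|d\|^2$. By (2) applied to the groups, the first has norm at most $\Lambda(\frac{\ln\rho}\pi+2)\|d\|$. This proves the bound with $\tau$.

Finally, $\Pi_I(z_I-z_0)=0$. So the first term is unchanged when $G$ is replaced by $G-\frac\Lambda2\mathrm{Id}$. Under the extra hypothesis, its bound is therefore halved. ∎

**Proof of Theorem 1.** Let $z_0,\dots,z_N$ be the points of one cycle, and take $G=\nabla F$. Then $\nabla F(z_0)=\sum_j\nabla_jF(z_{j-1})-e$. By (A) and Lemma 4,

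$$\|\nabla F(z_0)\|\le(B+\tau)\|d\|,\qquad F(z_0)-F(z_N)\ge a\|d\|^2. \tag{4}$$

This gives (1), and summing (1) gives the gradient bound.

If $F$ is convex, then $\delta_k=F(x^k)-F^*\le R\|\nabla F(x^k)\|$. So $1/\delta_{k+1}-1/\delta_k\ge1/(KR^2)$ as long as $\delta_{k+1}>0$. The cited Kurdyka–Łojasiewicz theorem takes (1) as its hypothesis. ∎

## 4. Rates without bounded iterates

**Proof of Theorem 2.** We treat both orders at once.

- Random order: let $X_k=x_k$, $T=N$, $b=B$, and let $\Pi$ be the projection chosen at step $k$.
- Cyclic order: let $X_k=x^k$, $T=1$, $b=B+\tau$, and $\Pi=\mathrm{Id}$.

Put
$$d=X_{k+1}-X_k,\quad g=\Pi\nabla F(X_k),\quad Y=\Pi(X_k-x^*),\quad \Delta=F(X_k)-F(X_{k+1}).$$
Also put $\delta_k=\mathbb EF(X_k)-F^*$ and $R_k^2=\mathbb E\|X_k-x^*\|^2$, which are finite by (A). We may assume $\delta_{k+1}>0$.

By (A), (4) and convexity,

$$a\|d\|^2\le\Delta\le-\langle g,d\rangle,\quad \|g\|\le b\|d\|,\quad \mathbb E\langle g,Y\rangle\ge\frac{\delta_k}T,\quad \mathbb E\|Y\|^2=\frac{R_k^2}T. \tag{5}$$

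Let $\nu=b/a-1\ge0$ and $\bar\Delta=\mathbb E\Delta=\delta_k-\delta_{k+1}$. Then

$$\|g+bd\|^2\le2b^2\|d\|^2-2b\Delta\le2b\nu\Delta.$$

Write $bd=(g+bd)-g$. Cauchy–Schwarz and the inequality $\sqrt u-v\le u/(4v)$ give

$$2\,\mathbb E\langle d,Y\rangle\le\frac2b\Big(\sqrt{2b\nu\bar\Delta R_k^2/T}-\frac{\delta_k}T\Big)\le\frac{\nu\bar\Delta R_k^2}{\delta_k}.$$

Set $W_k=R_k^2+\delta_k/a$. Since $d=\Pi d$ and $\mathbb E\|d\|^2\le\bar\Delta/a$,

$$W_{k+1}\le W_k+2\,\mathbb E\langle d,Y\rangle\le W_ke^{\nu\bar\Delta/\delta_k}.$$

Also $\delta_{k+1}\le\delta_ke^{-\bar\Delta/\delta_k}$. Hence $W_k\delta_k^\nu$ is nonincreasing.

Cauchy–Schwarz in (5) gives $\delta_k^2\le Tb^2\bar\Delta W_k/a$. Therefore

$$\bar\Delta\ge\frac{a\,\delta_k^{2+\nu}}{Tb^2W\delta_0^\nu}.$$

By convexity of $t\mapsto t^{-1-\nu}$,

$$\delta_{k+1}^{-1-\nu}-\delta_k^{-1-\nu}\ge(1+\nu)\,\delta_k^{-2-\nu}\bar\Delta\ge\frac1{TbW\delta_0^\nu}.$$

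Summing yields $\delta_k\le\delta_0\big(1+\delta_0k/(TbW)\big)^{-a/b}$. ∎

**Upper bounds in Theorem 3.** For $F\in\mathcal C(N,L,\ell)$ we have the standard inequalities (see [11] for the first)

$$\frac1{2\ell}\|\nabla_jF(x)-\nabla_jF(y)\|^2\le F(x)-F(y)-\langle\nabla F(y),x-y\rangle\le\frac L2\|x-y\|^2.$$

So we may take $\Lambda=L$ and $\lambda_j^2=L\ell$, which gives $\rho=N\ell/L$. By cocoercivity, $\nabla F-\frac L2\mathrm{Id}$ is $\frac L2$-Lipschitz.

In one cycle, $\nabla F(z_0)=-Hd-e$. Convexity, applied to each step, gives

$$\langle d,e\rangle\le F(z_N)-F(z_0)-\langle\nabla F(z_0),d\rangle\le\tfrac L2\|d\|^2.$$

Thus (4) holds with $a$ and $B+\tau$ replaced by

$$h=H-\ell/2\in[H/2,H],\qquad b=\sqrt{H^2+HL+\tau_c^2}\asymp H+L\ln(2\rho).$$

Hence $K^*\le b^2/h$. The choice $H=L(\frac{\ln\rho}{2\pi}+2)$ gives $K^*\le\frac L\pi\ln\rho+O(L)$.

The cyclic case of the preceding proof used only (4) and convexity, so it applies with exponent $\theta=h/b$. Since $\delta_0\le LR_0^2/2$, both $\delta_0$ and $hW$ are at most $(L+2h)R_0^2/2$. Therefore

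$$\delta_k\le\delta_0^{1-\theta}(bW/k)^\theta\le\tfrac12(L+2h)R_0^2\,(\theta k)^{-\theta}\le(L+2H)R_0^2\,k^{-\theta},$$

because $\theta^{-\theta}\le e^{1/e}<2$.

In the Corollary, $\tau_c=N\ell$ and $b\le(N+1)\ell$, so $\theta\ge1/(2N+2)$. ∎

## 5. Lower bounds

### 5.1 Reduction to a recurrence

Index the blocks by $0,\dots,N-1$. Let $r$ be the largest odd integer with $r\le\min\{\rho,N/2\}$, so that $r\ge\rho/6$. Fix $0<L'<L$, and put

$$\varpi=e^{2\pi i/N},\qquad \zeta=\varpi^{-(r+1)/2},\qquad A_j=\frac{L'}N\sum_{|l|\le(r-1)/2}\varpi^{lj}.$$

The circulant matrix $A=(A_{l-j})_{j,l}$ is $L'$ times a real orthogonal projection. Its diagonal entries are $A_0=L'r/N$. For $r=1$ it is a multiple of the all-ones matrix that underlies [9]. Oswald [5] used related Toeplitz examples.

Let $V$ be a finite-dimensional complex Hilbert space and $\varphi:V\to\mathbb R$ a smooth convex function. On $V^N$ define

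$$F(x)=\frac12\sum_{j,l}A_{l-j}\operatorname{Re}\langle x^{(j)},x^{(l)}\rangle+\sum_j\varphi(\zeta^{-j}x^{(j)}). \tag{6}$$

Write the initial blocks as $\zeta^ju_j$ for $0\le j<N$. Step $n\ge0$ replaces the value $\zeta^nu_n$ of block $n\bmod N$ by a new value, which we write as $\zeta^nu_{n+N}$. Since $\zeta^N=1$, the method is exactly the recurrence

$$\sum_j\chi_ju_{n+j}=-\nabla\varphi(u_n),\qquad \chi(w)=\sum_j\chi_jw^j:=H(w^N-1)+\sum_{j=0}^{N-1}A_j\zeta^jw^j. \tag{7}$$

We have $A_j\zeta^j=\frac{L'}N\sum_{l=1}^r\varpi^{-lj}$, and so

$$\chi(w)=(w^N-1)\Big(H+\frac{L'}N\sum_{l=1}^r\frac1{\varpi^{-l}w-1}\Big).$$

Since $1/(\varpi^{-l}-1)=-\frac12+\frac i2\cot\frac{\pi l}N$, it follows that $\chi(1)=0$ and $\chi'(1)=N(h'+is)$, where

$$h'=H-\frac{L'r}{2N}\in[H/2,H],\qquad s=\frac{L'}{2N}\sum_{l=1}^r\cot\frac{\pi l}N.$$

All these cotangents are nonnegative, and $\cot(\pi/N)\ge N/(2\pi)$. Also $\cot t\ge1/t-1$ on $(0,\pi/2]$. Hence

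$$s\ge L'\max\Big\{\frac1{4\pi},\ \frac{\ln\rho}{2\pi}-1\Big\}. \tag{8}$$

### 5.2 The lower bound in Theorem 3(a)

Take $V=\mathbb C$ and $\varphi=\frac\mu2|\cdot|^2$, with $0<\mu\le(L-L')/N$. Then $F\in\mathcal C(N,L,\ell)$, and $F$ is $\mu$-strongly convex with $F^*=0$.

Since $\chi'(1)\ne0$, the equation $\chi(w)=-\mu$ has a root $w=1-\mu/\chi'(1)+O(\mu^2)$ for small $\mu$. The sequence $u_n=w^n$ solves (7). So in every cycle,

$$\frac{F(x^{k+1})}{F(x^k)}=|w|^{2N}=1-\frac{2\mu h'}{h'^2+s^2}+O(\mu^2).$$

On the other hand, (1) and $\|\nabla F\|^2\ge2\mu F$ bound this ratio by $1-2\mu/K^*$. Letting $\mu\to0$ gives

$$K^*\ge h'+s^2/h'\ge2s.$$

Now let $L'\to L$ and use (8). ∎

### 5.3 An outward spiral

For part (b) we prescribe a trajectory that spirals away from the minimiser, and then fit a convex function to it. We first need a scalar inequality.

Put $m(y)=\min\{1,y^2\}$. For $0<\omega\le1$, let

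$$J(y)=(\omega^2+y-i\omega)\,e^{\omega^2y+i\omega y-y^2/2},\qquad Q=J'(0)=1+\omega^2+\omega^4\in[1,3].$$

**Lemma 5.** For each $\alpha\in(0,\pi/2)$ there are $\omega\in(0,1]$ and $M,c>0$ such that $M/(M+2\omega^2)\le C\cos\alpha$ and, for all real $y$,

$$D(y):=Q\cos\alpha\,\frac{e^{-My}-1}M+\operatorname{Re}\big[e^{-i\alpha}(J(y)-J(0))\big]\ge c\,m(y)\max\{1,e^{-My}\}.$$

*Proof.* As $y\to-\infty$, $e^{My}D(y)$ tends to $Q\cos\alpha/M>0$. So it suffices to prove $D\ge c\,m$.

Write $D=D_1\cos\alpha+D_2\sin\alpha$, where

$$D_1=Q\,\frac{e^{-My}-1}M+\operatorname{Re}(J(y)-J(0)),\qquad D_2=\operatorname{Im}(J(y)-J(0)).$$

Let $J_0(y)=(y-i\omega)e^{i\omega y-y^2/2}$. By Gaussian decay, there is an absolute constant $C_0\ge1$ such that, for all $y$ and $\omega$,

$$|J|,\ |J''|\le C_0,\qquad |J-J_0|,\ |J''-J_0''|\le C_0\omega^2.$$

*The term $D_2$.* We have

$$\operatorname{Im}(J_0(y)-J_0(0))=\omega+e^{-y^2/2}(y\sin\omega y-\omega\cos\omega y).$$

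For $|y|\le\pi/\omega$, this is at least $\omega(1-e^{-y^2/2})$. For larger $|y|$, it is at least $\omega\big(1-(1+y^2)e^{-y^2/2}\big)\ge0.9\,\omega$. In both cases it is at least $\omega m(y)/3$.

Both $J'(0)$ and $J_0'(0)$ are real. So replacing $J_0$ by $J$ changes this expression by at most $2C_0\omega^2m(y)$. Hence

$$D_2\ge\omega m/4\qquad\text{whenever }\omega\le\omega_0:=1/(24C_0). \tag{9}$$

*The term $D_1$.* Taylor's formula gives

$$D_1(y)\ge Q\,\frac{e^{-My}-1+My}M-\frac{C_0}2y^2. \tag{10}$$

*Case 1: $\cos\alpha\le\omega_0/(100C_0)$.* Take $\omega=\omega_0$ and $M=100\cos\alpha/\omega_0$. Using (10) for $|y|\le1$ and the definition of $D_1$ for $|y|\ge1$, we get $D_1\ge-(2C_0+3/M)m$. Since $\sin\alpha\ge1/2$,

$$D\ge\Big(\frac18-\frac2{100}-\frac3{100}\Big)\omega_0m.$$

Moreover, $M/(M+2\omega^2)\le50\,\omega_0^{-3}\cos\alpha$.

*Case 2: $\cos\alpha>\omega_0/(100C_0)$.* The bound on $M/(M+2\omega^2)$ is now automatic. Take $\omega\le\omega_0$ and $M=\omega^{-2}$, so that $M\ge2C_0$.

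The function $e^{-t}-1+t$ is at least $t^2/2$ for $t\le0$, and at least $t^2/(2+t)$ for $t\ge0$. So (10) gives $D_1(y)\ge0$ for all $y\le1/C_0$.

For $y\ge1/C_0$,

$$D_1(y)\ge e^{-y^2/2}(y\cos\omega y+\omega\sin\omega y)-(3+2C_0)\omega^2.$$

The first term is nonnegative for $y\le\pi/(2\omega)$. Beyond that point it is at least $-(y+1)e^{-y^2/2}\ge-C\omega^2$.

Thus $D_1\ge-C\omega^2m$ everywhere. By (9), $D\ge(\frac14\omega\sin\alpha-C\omega^2)m$. The coefficient is positive for small $\omega$. ∎

We use the interpolation theorem of Taylor, Hendrickx and Glineur [12]. Given finitely many triples $(u_n,g_n,\Phi_n)$ in a Euclidean space, there is a convex $\varphi$ with $\varepsilon$-Lipschitz gradient, $\varphi(u_n)=\Phi_n$ and $\nabla\varphi(u_n)=g_n$, if and only if

$$\Phi_{n'}-\Phi_n-\langle g_n,u_{n'}-u_n\rangle\ge\frac{\|g_{n'}-g_n\|^2}{2\varepsilon}\qquad\text{for all }n,n'.$$

**Proposition 6.** Let $\varepsilon>0$. Let $\chi$ be a Laurent polynomial with $\chi(1)=0$ and $\chi'(1)=\sigma e^{i\alpha}$, where $\sigma>0$ and $0<\alpha<\pi/2$. There are $p\in(0,1)$ with $p\le C\cos\alpha$, an integer $n_0$, a constant $c>0$, and a curve $u$ in a complex Hilbert space, with the following property.

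For every $n_1\ge n_0$ there are a finite-dimensional complex subspace $V$ and a convex $\varphi:V\to\mathbb R$ with $\varepsilon$-Lipschitz gradient such that $\min\varphi=\varphi(0)=0$ and

$$\nabla\varphi(u(n))=-\sum_j\chi_ju(n+j),\qquad \varphi(u(n))\ge c\,n^{-p}\qquad(n_0\le n\le n_1).$$

*Proof.* Take $\omega$ and $M$ from Lemma 5, and set

$$\beta=\frac1{M+2\omega^2},\qquad p=\beta M,\qquad \gamma=\beta\omega^2=\frac{1-p}2.$$

Implied constants in this proof may depend on $\chi$, $\omega$ and $M$.

*The curve.* In the complex $L^2$ space of a standard Gaussian variable $\xi$, let

$$u(t)=t^{\gamma+i\beta(\omega+\xi)},\qquad t>0.$$

This curve is smooth, and $\|u^{(j)}(t)\|=O(t^{\gamma-j})$. Put $y=\beta\ln(t'/t)$. The Gaussian characteristic function gives

$$\langle u(t),u(t')\rangle=t^{2\gamma}e^{\omega^2y+i\omega y-y^2/2}. \tag{11}$$

Differentiating (11) yields

$$\langle u'(t),u(t')\rangle=\beta t^{-p}J(y),\qquad \|u'(t)\|^2=\beta^2Q\,t^{-p-1},\qquad \sup_{t'}|\langle u''(t),u(t')\rangle|=O(t^{-p-1}).$$

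*Gradients and values.* For large $t$, define $g(t)=-\sum_j\chi_ju(t+j)$. By Taylor's formula,

$$g(t)=-\sigma e^{i\alpha}u'(t)+v(t),\qquad v(t)=-\sum_j\chi_j\int_0^j(j-\eta)\,u''(t+\eta)\,d\eta.$$

Consequently

$$\|v(t)\|=O(t^{\gamma-2}),\qquad \|v'(t)\|=O(t^{\gamma-3}),\qquad \sup_{t'}|\langle v(t),u(t')\rangle|=O(t^{-p-1}). \tag{12}$$

Define

$$\Phi(t)=-\int_t^\infty\operatorname{Re}\langle g(\eta),u'(\eta)\rangle\,d\eta=\frac{\sigma\beta Q\cos\alpha}M\,t^{-p}+O(t^{-p-1}). \tag{13}$$

*The interpolation inequalities.* Let $t_-=\min\{t,t'\}$ and

$$\Gamma(t',t)=\Phi(t')-\Phi(t)-\operatorname{Re}\langle g(t),u(t')-u(t)\rangle.$$

Separate the two parts of $g$, and use $(t'/t)^{-p}=e^{-My}$. This gives the exact identity

$$\Gamma(t',t)=\sigma\beta\,t^{-p}D(y)+\int_t^{t'}\operatorname{Re}\langle v(\eta)-v(t),u'(\eta)\rangle\,d\eta. \tag{14}$$

By Lemma 5, the first term is at least $c'\,t_-^{-p}m(y)$ for some $c'>0$.

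We claim that the integral in (14) and $\|g(t')-g(t)\|^2$ are both $O(t_-^{-p-1}m(y))$. Note that $2\gamma-2=-p-1$.

- If $|y|\le1$, then $|t'-t|=O(t_-|y|)$. The integral is $O(t_-^{\gamma-3}t_-^{\gamma-1}|t'-t|^2)$. Also $\|g(t')-g(t)\|=O(t_-^{\gamma-2}|t'-t|)$. Both bounds are as claimed.
- If $|y|\ge1$, the integral is at most $\int_{t_-}^\infty\|v\|\,\|u'\|+|\langle v(t),u(t')-u(t)\rangle|$ in absolute value. This is $O(t_-^{-p-1})$ by (12). Also $\|g(t)\|$ and $\|g(t')\|$ are $O(t_-^{\gamma-1})$.

Hence there is $n_0$ such that, for all real $t,t'\ge n_0$,

$$\Gamma(t',t)\ge\frac{\|g(t')-g(t)\|^2}{2\varepsilon}. \tag{15}$$

Enlarging $n_0$, (13) also gives $\Phi(t)\ge ct^{-p}$ for $t\ge n_0$.

*Adding the minimiser.* As $t\to\infty$, the quantities $g(t)$, $\Phi(t)$ and $\langle g(t),u(t)\rangle=O(t^{-p})$ tend to $0$. For fixed $t$, (11) shows that $\langle g(t),u(t')\rangle\to0$ as $t'\to\infty$. Letting $t\to\infty$ in (15), and separately $t'\to\infty$, gives

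$$\Phi(t')\ge\frac{\|g(t')\|^2}{2\varepsilon},\qquad -\Phi(t)+\operatorname{Re}\langle g(t),u(t)\rangle\ge\frac{\|g(t)\|^2}{2\varepsilon}.$$

These are exactly the interpolation inequalities involving the triple $(0,0,0)$.

Apply the interpolation theorem to that triple and the triples $(u(n),g(n),\Phi(n))$ for $n_0\le n\le n_1$. Take $V$ to be the complex span of the vectors involved. ∎

### 5.4 The lower bound in Theorem 3(b)

Take $L'=L/2$ and $\varepsilon=\ell/2$, and let $\chi$ be as in (7). Since $h',s>0$, Proposition 6 applies. By (8), its exponent $p<1$ satisfies

$$p\le C\frac{h'}{\sqrt{h'^2+s^2}}\le C'\frac H{H+L\ln(2\rho)}$$

for an absolute constant $C'$.

Given $k$, take $n_1=n_0+(k+1)N$ and define $F$ by (6). Its global smoothness constant is at most $L/2+\ell/2\le L$. Its block constants are at most $Lr/(2N)+\ell/2\le\ell$. So $F\in\mathcal C(N,L,\ell)$, and $x^*=0$ is a minimiser with $F^*=0$.

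Start block $j$ at $\zeta^ju(n_0+j)$. By (7), the method follows $u_n=u(n_0+n)$ for at least $k$ cycles. The quadratic part of (6) and $\varphi$ are nonnegative, so

$$F(x^k)-F^*\ge c\,(n_0+kN)^{-p},\qquad \|x^0-x^*\|^2=\sum_{j=0}^{N-1}(n_0+j)^{1-p}.$$

Neither $n_0$ nor $c$ depends on $k$. Hence $\mathcal E(k)\ge c''k^{-p}$ for all $k\ge1$. Comparison with the upper bound forces $p\ge\theta$. This completes the proof of Theorem 3 and the Corollary. ∎

**Remark (exact block minimisation).** Cyclic exact minimisation of (6) gives (7) with $H$ replaced by $A_0$ and $\nabla\varphi(u_n)$ replaced by $\nabla\varphi(u_{n+N})$. Proposition 6 applies to the resulting $w^{-N}\chi(w)$. For $r=1$ it has $\cos\alpha=\sin(\pi/N)$. So the lower bound of the Corollary also holds for the Gauss–Seidel method.

## 6. Scope

The lower bounds require $N\ge3$. In Theorem 3(b), the block dimension grows linearly with the number of steps, as is usual in dimension-free lower bounds. The exponent is determined only up to an absolute factor.

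We do not claim that the random-order exponent in Theorem 2 is sharp. For plain gradient steps of fixed size, exponent $1$ is known [10]. We do not treat random order under local Kurdyka–Łojasiewicz conditions; see [13] for that case.

Recent preprints treat the linear Kaczmarz method [14] and random permutations [15]. We have not compared our bounds with theirs, and we claim no priority for statements restricted to quadratics.
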